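\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EX}{\widehat{\mathbb{E}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\TV}{\mathrm{d_{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Simple, Pure Differentially Private Estimator\\for Binary Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Singhal's theorem that product distributions over $\zo^d$ can be learned in total-variation distance under pure differential privacy, in polynomial time and with nearly optimal sample complexity. The original proof partitions and rescales the coordinates and then calls a sum-of-squares mean estimator. Ours repeats a single step, an exponential mechanism with an explicit convex score, which halves the error each time. It also saves logarithmic factors in the sample complexity.
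\end{abstract}

\section{Introduction}

A statistical estimate can disclose information about the people whose data produced it. \emph{Differential privacy (DP)} \cite{DMNS06} limits this disclosure, and pure DP is its strictest standard form. In high dimensions, pure DP is hard to combine with both efficiency and optimal sample complexity. Coordinate-wise noise is fast but wastes samples, while private selection from a net uses few samples but takes exponential time. For mean estimation, the two goals were reconciled by the sum-of-squares method \cite{HKM22,HKMN23}.

Learning a product distribution over $\zo^d$ is a basic instance of this difficulty. Kamath, Li, Singhal and Ullman \cite{KLSU19} solved it efficiently under relaxations of pure DP, and Bun, Kamath, Steinke and Wu \cite{BKSW19} solved it under pure DP in exponential time. Singhal \cite{Sin24} gave a polynomial-time, pure DP estimator by reducing the problem to the sub-Gaussian learner of \cite{HKMN23}. We prove Singhal's theorem directly, without that reduction and without that learner.

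\subsection{Estimation in Total-Variation Distance}

Total-variation distance weighs the coordinates unequally. Errors in balanced coordinates accumulate as in $\ell_2$, whereas errors in nearly constant coordinates can accumulate as in $\ell_1$. The estimators of \cite{KLSU19,Sin24} therefore sort the coordinates by magnitude. We instead measure error in one norm that covers both behaviours, following Arulandu, Diakonikolas, Kane and Li \cite{ADKL25}. This norm depends on the current estimate, so it adapts to the marginals as we learn them.

\subsection{Result}

\begin{thm}[Informal]
There is a polynomial-time, $\eps$-DP algorithm that learns any product distribution over $\zo^d$ to total-variation distance $\alpha$, with probability at least $1-\beta$, from
\[
\Ot\left(\frac{d}{\alpha^2}+\frac{d}{\eps\alpha}\right)
\]
samples, where $\Ot$ suppresses polylogarithmic factors.
\end{thm}

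This is optimal up to logarithmic factors \cite{KLSU19}. The formal version, Theorem~\ref{thm:main}, contains the main theorem of \cite{Sin24} with its stated logarithmic factors. Privacy and the running time hold on every input.

Apart from the basic properties of DP, we use three general tools without proof: the VC inequality for halfspaces, the ellipsoid method, and the grid walk for sampling a log-concave density on a cube.

\subsection{Overview of Techniques}

Let $p$ be the unknown mean, and let $q$ be an estimate with error at most $r$ in a norm $\|z\|=\max_{v\in K}\ip{v}{z}$. We would like to run the exponential mechanism with the score
\[
\|p-\theta\|=\max_{v\in K}\ \big\{\E\ip{v}{x-q}-\ip{v}{\theta-q}\big\},
\]
which is convex in $\theta$. Replacing the expectation by a sample average makes the score too sensitive to a single row. Clipping $\ip{v}{x-q}$ on both sides repairs this, but the maximization over $v$ is then no longer concave.

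The remedy is to complete the square. The function $(B+\ip{v}{x-q})^2/(2B)$ has the linear term that we want. It is nonnegative, so it has to be clipped only from above. Once $vv^\top$ is relaxed to a matrix $V\succeq vv^\top$, the function is affine in $(v,V)$, and clipping from above leaves it concave. The price is an extra quadratic term. Since the covariance of a product distribution is determined by its mean, we can predict the expectation of this term from $q$ and subtract it.

The resulting score is convex, efficiently computable and of low sensitivity. The main lemma shows that it is within $r/16$ of $\|p-\theta\|$ for every $\theta$. One exponential mechanism therefore halves the error, and $O(\log(d/\alpha))$ repetitions finish the job. The lemma needs only that halfspaces have roughly their correct frequencies in the sample, so all rounds can share the same data.

\begin{rem}
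The proof in \cite{Sin24} has a partitioning phase, a call to \cite{HKMN23} on the rescaled heavy coordinates, and a separate phase for the light coordinates. That call brings in a sum-of-squares robust estimator, a reduction from privacy to robustness, and a sampler for quasi-convex scores. It also needs the learner to work for covariance $\Sigma\preceq I$ in place of $\Sigma=I$, which \cite{Sin24} addresses in a remark, and for rescaled Bernoulli variables, whose sub-Gaussian constants grow as their means shrink. Our proof has none of these ingredients.
\end{rem}

\subsection{Related Work}

Most of our ingredients have precedents. The norm at scale $s=1$, its connection to total-variation distance, and the use of a semidefinite relaxation of its test vectors are essentially those of \cite{ADKL25}, who obtained a near-optimal robust (non-private) learner for binary product distributions. Other proxies for this distance appear in \cite{Smi26,AKVZ26}. Improving a mean estimate by a semidefinite program centred at the current guess is an idea of Cheng, Diakonikolas and Ge \cite{CDG19}. Hopkins, Kamath and Majid \cite{HKM22} obtained pure DP by iterating exponential mechanisms whose scores are values of semidefinite programs, sampled as in \cite{BST14}. Passing from rank-one tests to matrix tests by Gaussian rounding comes from Depersin and Lecu\'e \cite{DL22}, and VC arguments in robust mean estimation appear, for example, in \cite{Dep20}. Recent work on private learning from batches \cite{KMMMU26} also exploits a covariance that is determined by the mean, using a degree-six sum-of-squares program and the reduction of \cite{HKMN23}.

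Our contribution is the score~\eqref{eq:score} and its direct analysis, which let one loop do the work of both the preconditioner and the mean estimator.

\section{Preliminaries}

\subsection{Statistics Preliminaries}

\paragraph{Notation.} For $\theta\in[0,1]^d$, let $P_\theta$ be the product distribution over $\zo^d$ with mean $\theta$. We write $\sigma(t)=t(1-t)$, which is concave and $1$-Lipschitz on $[0,1]$, and $t_+=\max\{t,0\}$. The unknown distribution is $P_p$. Unless stated otherwise, $\E$ is the expectation over $x\sim P_p$. For a dataset $X=(X_1,\dots,X_n)$, we write $\EX f=\frac1n\sum_i f(X_i)$.

\subsubsection{Distances Between Distributions}

Recall that $\TV(P,Q)=\max_E\,(P(E)-Q(E))$. For $q\in[0,1]^d$ and $s\ge1$, define
\[
K(q,s)=\Big\{v\in[-1,1]^d:\ \sum_j\sigma(q_j)v_j^2\le s\Big\},
\qquad
\|z\|_{q,s}=\max_{v\in K(q,s)}\ip{v}{z}.
\]
This norm is nondecreasing in $s$ and is at most $\|z\|_1$. Since $K(q,s)$ is closed under changing signs of coordinates,
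\begin{equation}\label{eq:solid}
\sum_j|v_j||z_j|\le\|z\|_{q,s}\qquad\text{for all }v\in K(q,s).
\end{equation}
We need two facts. The first, a version of a bound from \cite{ADKL25}, is that the norm controls total-variation distance.

\begin{lem}[From the Norm to Total Variation]\label{lem:tv}
For all $p,q\in[0,1]^d$, we have $\TV(P_p,P_q)\le2\|p-q\|_{q,1}$.
\end{lem}
\begin{proof}
Fix an event $E$, and let $F(\theta)=P_\theta(E)$. This function is multilinear, $|\partial_jF|\le1$, and the covariance of $\mathbf 1_E$ and $x_j$ under $P_\theta$ is $\sigma(\theta_j)\partial_jF(\theta)$. The coordinates are independent, so Bessel's inequality gives $\sum_j\sigma(\theta_j)(\partial_jF(\theta))^2\le\mathrm{Var}(\mathbf 1_E)\le1$. At the point $\theta=(1-t)q+tp$, concavity gives $\sigma(\theta_j)\ge(1-t)\sigma(q_j)$, and so $\sqrt{1-t}\,\nabla F(\theta)\in K(q,1)$. Hence
\[
F(p)-F(q)=\int_0^1\ip{\nabla F((1-t)q+tp)}{p-q}\,dt\le\|p-q\|_{q,1}\int_0^1\frac{dt}{\sqrt{1-t}}=2\|p-q\|_{q,1}.\qedhere
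\]
\end{proof}

The second is that the norm changes little when its centre moves.

\begin{lem}[Moving the Centre]\label{lem:move}
If $\|q'-q\|_{q,s}\le3s/2$, then $\|z\|_{q',s}\le2\|z\|_{q,s}$ for all $z$.
\end{lem}
\begin{proof}
Let $v\in K(q',s)$, and take the largest $c\le1$ with $cv\in K(q,s)$. It suffices to show that $c\ge1/2$. If $c<1$, the variance constraint is tight. Using $v_j^2\le|v_j|$ and then \eqref{eq:solid},
\[
s=c^2\sum_j\sigma(q_j)v_j^2\le c^2\sum_j\sigma(q'_j)v_j^2+c\sum_j|cv_j||q'_j-q_j|\le\Big(c^2+\frac{3c}2\Big)s.
\]
This forces $c\ge1/2$.
\end{proof}

\subsubsection{Tail Bounds}

\begin{lem}[Linear Forms]\label{lem:tail}
If $s\ge1$ and $v\in K(p,2s)$, then $\Pr_{x\sim P_p}[|\ip{v}{x-p}|>t]\le2e^{2-t/s}$ for all $t$.
\end{lem}
\begin{proof}
Independence and the inequality $e^u\le1+u+u^2$ for $|u|\le1$ give $\E e^{\pm\ip{v}{x-p}/s}\le\exp(\sum_j\sigma(p_j)v_j^2/s^2)\le e^2$. Now apply Markov's inequality.
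\end{proof}

Call $X$ \emph{$\gamma$-representative} if, for every affine $\ell:\R^d\to\R$, the fraction of rows with $\ell(X_i)>0$ is within $\gamma$ of $P_p(\ell>0)$. Halfspaces have VC dimension $d+1$, which gives the following standard bound (combine \cite[Theorem~8.3.23]{Ver18} with McDiarmid's inequality).

\begin{thm}[VC Inequality]\label{thm:vc}
There is an absolute constant $C$ such that $n\ge C(d+\ln(2/\beta))/\gamma^2$ independent samples from $P_p$ are $\gamma$-representative with probability at least $1-\beta/2$.
\end{thm}

For $t>0$, the set $\{\ell^2>t\}$ is a disjoint union of two halfspaces. Integrating over $0<t<L$ shows that a $\gamma$-representative dataset satisfies
\begin{equation}\label{eq:vc}
\big|\EX\min\{\ell^2,L\}-\E\min\{\ell^2,L\}\big|\le2\gamma L\qquad\text{for all affine $\ell$ and all $L>0$.}
\end{equation}

\subsection{Privacy Preliminaries}

\begin{defn}[Pure DP \cite{DMNS06}]
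Two datasets of size $n$ are \emph{neighbours} if they differ in at most one row. An algorithm $M$ is \emph{$\eps$-DP} if $\Pr[M(X)\in E]\le e^\eps\Pr[M(X')\in E]$ for all neighbours $X,X'$ and all events $E$.
\end{defn}

Post-processing preserves $\eps$-DP, and privacy parameters add up under adaptive composition \cite{DR14}. A score $S_X(\theta)$ has \emph{sensitivity} $\Delta$ if $|S_X(\theta)-S_{X'}(\theta)|\le\Delta$ for all $\theta$ and all neighbours $X,X'$.

\subsubsection{Known Differentially Private Mechanisms}

We implement the exponential mechanism \cite{MT07} with the grid walk of Applegate and Kannan \cite{AK91}.

\begin{thm}[Sampling on a Cube {\cite[Section~6, Algorithm $\mathcal A_{\mathsf{cube\text{-}samp}}$]{BST14}}]\label{thm:sampler}
Given $\xi\in(0,1)$ and an evaluation oracle for a convex, $\Lambda$-Lipschitz function $f:[0,1]^d\to\R$, one can output, in worst-case time $\poly(d,\Lambda,1/\xi)$, a point whose density is everywhere within a factor $e^{\pm\xi}$ of the probability density proportional to $e^{-f}$.
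\end{thm}

An oracle with inverse-polynomial error suffices. Indeed, the sampler takes $N=\poly(d,\Lambda,1/\xi)$ steps of a lazy Metropolis walk on a grid and returns a uniform point of the last cell. Errors of size $\rho$ in $f$ change each transition probability by a factor $e^{\pm O(\rho)}$, and hence the output density by a factor $e^{\pm O(N\rho)}$. This is absorbed by halving $\xi$. As usual, we count drawing a uniform random number as one step.

The following consequence is standard (compare \cite{KV06,BST14}).

\begin{lem}[Exponential Mechanism for Convex Scores]\label{lem:em}
Let $0<\eps\le1$. Suppose that $S_X:[0,1]^d\to\R$ is convex and $\sqrt d$-Lipschitz for every $X$, and has sensitivity $\Delta$. There is an $\eps$-DP algorithm $\mathsf{EM}(S_X,\Delta,\eps)$, using $\poly(d,1/\Delta,1/\eps)$ time and approximate evaluations of $S_X$, whose output $\theta$ satisfies, for each $\delta\in(0,1)$,
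\[
\Pr\Big[S_X(\theta)>\min S_X+\frac{8\Delta}{\eps}\big(d+\ln(2/\delta)\big)\Big]\le\delta.
\]
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:sampler} with $f=\eps S_X/(4\Delta)$ and $\xi=\eps/4$. The target densities for two neighbours agree to within a factor $e^{\eps/2}$, so the output densities agree to within $e^{\eps/2+2\xi}=e^\eps$.

For accuracy, shift $f$ so that $\min f=f(\theta^*)=0$. Shrinking the cube towards $\theta^*$ and using convexity gives
\[
\int e^{-f}\ge2^{-d}\int e^{-f((\theta+\theta^*)/2)}\,d\theta\ge2^{-d}\int e^{-f/2}.
\]
Thus $e^{f/2}$ has mean at most $2^d$ under the target density, and at most $2e^d$ under the output density. By Markov's inequality, $f(\theta)>2(d+\ln(2/\delta))$ has probability at most $\delta$.
\end{proof}

\section{A Pure DP Product Distribution Estimator}

We now state the result formally. As in \cite{Sin24}, we take $\beta\le1/2$. We also take $\alpha\le1/2$, which affects only constants. The notation $\Ot_\alpha$ suppresses polylogarithmic factors in $1/\alpha$ alone.

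\begin{thm}\label{thm:main}
Let $\eps>0$ and $0<\alpha,\beta\le1/2$. There is an $\eps$-DP algorithm that maps any $X\in\zo^{n\times d}$ to a product distribution $Q$ in time $\poly(n,d,1/\eps,1/\alpha)$, with the following guarantee. If the rows of $X$ are independent samples from a product distribution $P$, and
\begin{equation}\label{eq:n-source}
n\ge\Ot_\alpha\left(\frac{d\log^2(d/\beta)}{\alpha^2}+\frac{d\log^2(d/\eps\beta)}{\eps\alpha}\right),
\end{equation}
then $\TV(P,Q)\le\alpha$ with probability at least $1-\beta$. When $\eps\le1$, it is enough that
\begin{equation}\label{eq:n-ours}
n\ge\Ot_\alpha\left(\big(d+\log(1/\beta)\big)\Big(\frac1{\alpha^2}+\frac1{\eps\alpha}+\frac{\log d}{\eps}\Big)\right).
\end{equation}
\end{thm}

We assume $\eps\le1$ until Section~\ref{sec:together}. Sections~\ref{sec:privacy}, \ref{sec:efficiency} and~\ref{sec:accuracy} treat privacy, efficiency and accuracy in turn.

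\subsection{The Algorithm}

Throughout, let
\[
k=\lceil48+4\ln(1/\alpha)\rceil,\qquad\gamma=\frac{\alpha}{512k^2}.
\]
Fix a centre $q\in[0,1]^d$ and a scale $s\ge1$, and put $B=ks$. A \emph{test} is a pair $(v,V)$, consisting of a vector and a symmetric matrix, such that
\[
V\succeq vv^\top,\qquad V_{jj}\le1\ \text{ for all }j,\qquad\sum_j\sigma(q_j)V_{jj}\le s.
\]
In particular, $(v,vv^\top)$ is a test whenever $v\in K(q,s)$. To each test we attach
\[
h_{v,V}(x)=\frac B2+\ip{v}{x-q}+\frac{(x-q)^\top V(x-q)}{2B},
\qquad
b(V)=\frac B2+\frac1{2B}\sum_j\sigma(q_j)V_{jj}.
\]
Note that $h_{v,V}(x)\ge(B+\ip{v}{x-q})^2/(2B)\ge0$. The score of a candidate $\theta\in[0,1]^d$ is
\begin{equation}\label{eq:score}
S_X^{q,s}(\theta)=\max_{\text{tests }(v,V)}\Big\{\EX\min\{h_{v,V},2B\}-b(V)-\ip{v}{\theta-q}\Big\}.
\end{equation}

Algorithm~\ref{alg:main} minimizes this score privately, moves the centre to the result, and repeats. The number $r_t$ will bound the error at the start of round $t$. The rounding serves only to keep the bit length of $q_t$ small.

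\begin{algorithm}[ht]
\caption{Pure DP Estimation by Repeated Halving}\label{alg:main}
\KwIn{A dataset $X\in\zo^{n\times d}$, and parameters $\eps,\alpha$.}
\KwOut{A product distribution over $\zo^d$.}
Set $T=\lceil\log_2(2d/\alpha)\rceil$, \ $r_t=2^{1-t}d$, \ $s_t=\max\{1,r_t\}$, \ and $A=\sum_{t=1}^Ts_t/r_t$.\\
Set $q_1=(1/2,\dots,1/2)$.\\
\For{$t=1,\dots,T$}{
Draw $\theta_t\gets\mathsf{EM}(S_X^{q_t,s_t},\Delta_t,\eps_t)$, where $\Delta_t=2ks_t/n$ and $\eps_t=\eps s_t/(Ar_t)$.\\
Obtain $q_{t+1}$ by rounding each entry of $\theta_t$ to the nearest multiple of $1/\lceil16d/\alpha\rceil$.
}
\Return $P_{q_{T+1}}$.
\end{algorithm}

The choice of $T$ gives $r_{T+1}\le\alpha/2<r_T$. Consequently, $A\le\sum_{t\le T}(1+1/r_t)\le T+4/\alpha$.

\subsection{Privacy Analysis}\label{sec:privacy}

\begin{prop}\label{prop:privacy}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{prop}
\begin{proof}
Fix $q$ and $s$. The score is a maximum of affine functions of $\theta$ with gradients in $[-1,1]^d$, so it is convex and $\sqrt d$-Lipschitz. Each row enters through a number in $[0,2B]$, so the sensitivity is $2B/n=2ks/n$. By Lemma~\ref{lem:em}, round $t$ is $\eps_t$-DP for every value of $q_t$. Since $\sum_t\eps_t=\eps$, composition finishes the proof.
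\end{proof}

\subsection{Efficiency Analysis}\label{sec:efficiency}

\begin{prop}\label{prop:time}
Algorithm~\ref{alg:main} runs in time $\poly(n,d,1/\eps,1/\alpha)$ on every input.
\end{prop}
\begin{proof}
The objective in \eqref{eq:score} is concave and $\poly(d)$-Lipschitz in $(v,V)$. The tests are defined by $d+1$ linear inequalities and the constraint $\left(\begin{smallmatrix}1&v^\top\\v&V\end{smallmatrix}\right)\succeq0$. They have entries in $[-1,1]$, and they include a ball of radius $1/\poly(d)$ around $(0,I/(2d))$. The ellipsoid method \cite{GLS88} therefore evaluates the score to any inverse-polynomial accuracy in polynomial time. Since $1/\Delta_t\le n$ and $1/\eps_t\le A/\eps$, each of the $T$ calls to Lemma~\ref{lem:em} takes polynomial time.
\end{proof}

\subsection{Accuracy Analysis}\label{sec:accuracy}

\begin{prop}\label{prop:accuracy}
Suppose that $X$ is $\gamma$-representative and $n\ge256kA\,(d+\ln(4T/\beta))/\eps$. Then, with probability at least $1-\beta/2$ over the coins of Algorithm~\ref{alg:main}, its output $Q$ satisfies $\TV(P_p,Q)\le\alpha$.
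\end{prop}

\subsubsection{Analysis of the Score}

The following lemma is deterministic.

\begin{lem}[The Score Measures the Error]\label{lem:score}
Let $X$ be $\gamma$-representative, let $r\ge\alpha/2$, and let $s=\max\{1,r\}$. If $\|p-q\|_{q,s}\le r$, then
\[
\big|S_X^{q,s}(\theta)-\|p-\theta\|_{q,s}\big|\le\frac r{16}\qquad\text{for all }\theta\in[0,1]^d.
\]
\end{lem}
\begin{proof}
Write $z=p-q$ and $h=h_{v,V}$. We compute $\E h$, and then compare it with the clipped sample average from above and from below. Both comparisons will lose at most
\[
\eta=s\big(4\gamma k^2+8ke^{-k/2}\big).
\]
Our parameters satisfy $4\gamma k^2=\alpha/128$, \ $8ke^{-k/4}\le1/128$ and $e^{-k/4}\le\alpha$. Hence $\eta\le s\alpha/64\le r/32$.

\begin{clm}[Population Mean]\label{clm:mean}
Every test satisfies $v\in K(q,s)\cap K(p,2s)$ and $|\E h-b(V)-\ip vz|\le r/32$.
\end{clm}
\begin{proof}
Let $w_j=\sqrt{V_{jj}}$. Then $w\in K(q,s)$, \ $|v_j|\le w_j$ and $|V_{ij}|\le w_iw_j$. By \eqref{eq:solid},
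\[
0\le z^\top Vz\le\Big(\sum_jw_j|z_j|\Big)^2\le r^2,
\qquad
\sum_jV_{jj}|\sigma(p_j)-\sigma(q_j)|\le\sum_jw_j|z_j|\le r.
\]
It follows that $v\in K(q,s)$ and $\sum_j\sigma(p_j)v_j^2\le s+r\le2s$. The coordinates of $x$ are independent, so
\[
\E h-b(V)-\ip vz=\frac1{2B}\Big(z^\top Vz+\sum_jV_{jj}\big(\sigma(p_j)-\sigma(q_j)\big)\Big).
\]
In absolute value, this is at most $(r^2+r)/(2ks)\le r/k\le r/32$.
\end{proof}

\begin{clm}[Upper Bound for All Tests]\label{clm:upper}
Every test satisfies $\EX\min\{h,2B\}\le\E h+\eta$.
\end{clm}
\begin{proof}
Let $(g_0,g)$ be a centred Gaussian vector with covariance $\left(\begin{smallmatrix}1&v^\top\\v&V\end{smallmatrix}\right)$, and consider the random affine function $\ell(x)=(Bg_0+\ip g{x-q})/\sqrt{2B}$. For each $x$, the value $\ell(x)^2$ is distributed as $h(x)G^2$, where $G$ is a standard normal variable. For $0\le a\le2B$,
\[
a=\E_G[aG^2]\le\E_G\min\{aG^2,2Bk\}+2B\,\E_G(G^2-k)_+,
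\]
and $\E_G(G^2-k)_+\le\int_k^\infty2e^{-t/2}\,dt=4e^{-k/2}$. Taking $a=\min\{h(x),2B\}\le h(x)$ yields
\[
\min\{h(x),2B\}\le\E_\ell\min\{\ell(x)^2,2Bk\}+8Be^{-k/2}.
\]
Average over the rows of $X$, and apply \eqref{eq:vc} to each outcome of $\ell$. This gives
\[
\EX\min\{h,2B\}\le\E_\ell\,\E\,\ell(x)^2+4\gamma Bk+8Be^{-k/2}=\E h+\eta.\qedhere
\]
\end{proof}

\begin{clm}[Lower Bound for Rank-One Tests]\label{clm:lower}
Every test with $V=vv^\top$ satisfies $\EX\min\{h,2B\}\ge\E h-\eta$.
\end{clm}
\begin{proof}
Here $h=(B+W)^2/(2B)$, where $W=\ip v{x-q}$. This is the square of an affine function, so \eqref{eq:vc} gives
\[
\EX\min\{h,2B\}\ge\E h-\E(h-2B)_+-4\gamma B.
\]
We have $|\ip vz|\le r\le s$ and $v\in K(p,2s)$, so Lemma~\ref{lem:tail} gives $\Pr[|W|>t]\le2e^{3-t/s}$. Therefore
\[
\E(h-2B)_+\le\frac{\E\big((B+|W|)^2-4B^2\big)_+}{2B}
\le\int_B^\infty\Big(1+\frac tB\Big)2e^{3-t/s}\,dt
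=2e^3\Big(2+\frac1k\Big)se^{-k}.
\]
The right-hand side is at most $8kse^{-k/2}$ because $k\ge48$. Adding $4\gamma B\le4\gamma k^2s$ gives at most $\eta$.
\end{proof}

By Claims~\ref{clm:mean} and~\ref{clm:upper}, the objective in \eqref{eq:score} is at most $\ip v{p-\theta}+r/16\le\|p-\theta\|_{q,s}+r/16$ for every test. Conversely, choose $v\in K(q,s)$ with $\ip v{p-\theta}=\|p-\theta\|_{q,s}$. By Claims~\ref{clm:mean} and~\ref{clm:lower}, the objective at $(v,vv^\top)$ is at least $\|p-\theta\|_{q,s}-r/16$.
\end{proof}

\subsubsection{Analysis of the Rounds}

\begin{proof}[Proof of Proposition~\ref{prop:accuracy}]
Apply Lemma~\ref{lem:em} with $\delta=\beta/(2T)$ in each round, and note that $8\Delta_t/\eps_t=16kAr_t/(\eps n)$. By the assumption on $n$, with probability at least $1-\beta/2$, every $\theta_t$ minimizes its score to within $r_t/16$. On this event, we show by induction that
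\[
\|p-q_t\|_{q_t,s_t}\le r_t\qquad(1\le t\le T+1).
\]
For $t=1$, this holds because $\|p-q_1\|_1\le d$. Suppose that it holds for some $t\le T$. Write $r$, $S$ and $\|\cdot\|$ for the radius, score and norm of round $t$. Two applications of Lemma~\ref{lem:score} give
\[
\|p-\theta_t\|\le S(\theta_t)+\frac r{16}\le S(p)+\frac{2r}{16}\le\frac{3r}{16}.
\]
Rounding moves $\theta_t$ by at most $\alpha/32\le r/16$ in $\ell_1$, so $\|p-q_{t+1}\|\le r/4$. In particular, $\|q_{t+1}-q_t\|\le5r/4\le3s_t/2$. Since $s_{t+1}\le s_t$, Lemma~\ref{lem:move} gives
\[
\|p-q_{t+1}\|_{q_{t+1},s_{t+1}}\le\|p-q_{t+1}\|_{q_{t+1},s_t}\le2\cdot\frac r4=r_{t+1}.
\]
This completes the induction. Finally, $r_{T+1}\le\alpha/2$ and $s_{T+1}=1$, so Lemma~\ref{lem:tv} gives $\TV(P_p,P_{q_{T+1}})\le\alpha$.
\end{proof}

\subsubsection{Putting It All Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
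Suppose first that $\eps\le1$. Privacy and running time are Propositions~\ref{prop:privacy} and~\ref{prop:time}. By Theorem~\ref{thm:vc} and Proposition~\ref{prop:accuracy}, the error is at most $\alpha$ with probability at least $1-\beta$ whenever
\[
n\ge\frac{C\,(d+\ln(2/\beta))}{\gamma^2}+\frac{256kA\,(d+\ln(4T/\beta))}{\eps}.
\]
We have $k=O(\log(1/\alpha))$, \ $1/\gamma=O(k^2/\alpha)$, \ $T=O(\log(d/\alpha))$ and $A=O(\log d+1/\alpha)$. This gives \eqref{eq:n-ours}. Because $(d+\log(1/\beta))\log(2d)=O(d\log^2(d/\beta))$, the bound \eqref{eq:n-source} also suffices.

If $\eps>1$, run the algorithm with privacy parameter $1$. The requirement \eqref{eq:n-ours} at that parameter is covered by the first term of \eqref{eq:n-source}.
\end{proof}

\section{Discussion}

The product structure entered the proof in three places: the comparison of the norm with total-variation distance, the tail bound for linear forms, and the formula for the covariance in terms of the mean. The same score may be useful for other families with these three properties. The sample entered only through the frequencies of halfspaces. Hence, at the cost of a constant factor in $n$, the guarantee survives the adversarial replacement of a $\gamma/2$ fraction of the rows.

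We have not optimized the powers of $\log(1/\alpha)$, and the running time is a large polynomial because the sampler solves a semidefinite program at each step. It would be interesting to reach the same sample complexity in nearly linear time.

\begin{thebibliography}{KMMMU26}
\small
\bibitem[ADKL25]{ADKL25} A.~Arulandu, I.~Diakonikolas, D.~Kane and J.~Li. Agnostic product mixed state tomography via robust statistics. arXiv:2510.08472, 2025.
\bibitem[AK91]{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. \emph{STOC}, 1991.
\bibitem[AKVZ26]{AKVZ26} A.~Avital, A.~Kontorovich, R.~Vershynin and G.~Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049, 2026.
\bibitem[BKSW19]{BKSW19} M.~Bun, G.~Kamath, T.~Steinke and Z.~S.~Wu. Private hypothesis selection. \emph{NeurIPS}, 2019.
\bibitem[BST14]{BST14} R.~Bassily, A.~Smith and A.~Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. \emph{FOCS}, 2014. Section numbers refer to arXiv:1405.7085.
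\bibitem[CDG19]{CDG19} Y.~Cheng, I.~Diakonikolas and R.~Ge. High-dimensional robust mean estimation in nearly-linear time. \emph{SODA}, 2019.
\bibitem[Dep20]{Dep20} J.~Depersin. Robust subgaussian estimation with VC-dimension. arXiv:2004.11734, 2020.
\bibitem[DL22]{DL22} J.~Depersin and G.~Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Annals of Statistics} 50(1), 2022.
\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science} 9(3--4), 2014.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[HKM22]{HKM22} S.~B.~Hopkins, G.~Kamath and M.~Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. \emph{STOC}, 2022.
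\bibitem[HKMN23]{HKMN23} S.~B.~Hopkins, G.~Kamath, M.~Majid and S.~Narayanan. Robustness implies privacy in statistical estimation. \emph{STOC}, 2023.
\bibitem[KLSU19]{KLSU19} G.~Kamath, J.~Li, V.~Singhal and J.~Ullman. Privately learning high-dimensional distributions. \emph{COLT}, 2019.
\bibitem[KMMMU26]{KMMMU26} G.~Kamath, M.~Majid, A.~Moitra, A.~Mouzakis and J.~Ullman. Efficient and optimal learning of discrete distributions with person-level privacy. arXiv:2610.31612, 2026.
\bibitem[KV06]{KV06} A.~T.~Kalai and S.~Vempala. Simulated annealing for convex optimization. \emph{Mathematics of Operations Research} 31(2), 2006.
\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem[Sin24]{Sin24} V.~Singhal. A polynomial time, pure differentially private estimator for binary product distributions. \emph{ALT}, PMLR 237:1030--1054, 2024. arXiv:2304.06787.
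\bibitem[Smi26]{Smi26} G.~Smirnov. TV between Bernoulli products, up to constants. arXiv:2609.19222, 2026.
\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. First edition, Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
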